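# Fossilising Sub-Trees: The Exact Complexity of Nested Counter Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested counter systems rewrite unordered trees of a fixed depth $d$. Their coverability problem is known to be $\mathbf F_{\Omega_{d-1}}$-hard and to lie in $\mathbf F_{\Omega_d}$, where $\Omega_d$ is a tower of $d$ copies of $\omega$. We close this gap at every depth. We let independent sub-trees fossilise, and we use this to bound the number of sub-trees that must be kept alive in each phase of a covering run. Coverability turns out to be $\mathbf F_{\Omega_{d-1}}$-complete for all $d\ge 3$. At depth 2 neither known bound is tight, and the problem is $\mathbf F_{\omega\cdot2}$-complete. The same argument shows that coverability for conservative elementary object systems is $\mathbf F_{\omega\cdot 2}$-complete, contrary to a conjecture of Di Cosmo, Mal and Prince.

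## 1 Introduction

Safety questions about concurrent systems are often phrased as coverability problems over counters. For Petri nets, coverability is EXPSPACE-complete by the classical results of Lipton [9] and Rackoff [11]. It remains decidable when counters may be reset, but becomes Ackermann-complete [7, 16].

A configuration of a Petri net is a tree of height one, with a control state at the root and a leaf for each token. When processes own other processes, or data values are grouped hierarchically, taller trees are needed. The *nested counter systems* of Decker and Thoma [2] provide them. In a system of depth $d$, or $d$-NCS, each step inspects and rewrites one path from the root of a tree of height at most $d$. These systems have been used to study logics over data words [2] and parameterised networks with a tree topology [3].

The complexity of the model at a fixed depth has been open since its introduction. Recently, Balasubramanian and Schmidt [1] settled the corresponding question for nested *reset* counter systems ($d$-NRCS), where coverability is $\mathbf F_{\Omega_d}$-complete. Delpy, Muscholl and Sutre [3] then simulated resets using one extra level. Together, these results place $d$-NCS coverability between $\mathbf F_{\Omega_{d-1}}$ and $\mathbf F_{\Omega_d}$ for $d\geq 2$. The two bounds are a whole ordinal exponential apart.

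In this work we determine the complexity at every depth. Our argument has a parallel in Hague's analysis of *senescent* ground tree rewrite systems [8]. There, a tree is split into sub-trees that communicate only through the control state, and a node that goes unchanged for too long becomes a *fossil*, which can never be rewritten. Once the fossils are forgotten, what is left is a system with resets.

An NCS has no rule that makes anything expire. We show that one can nevertheless make sub-trees fossilise, at no cost, by changing the reason they do so. We give the system a *stock* of sub-trees, of which it may take as many copies as it likes. A sub-tree fossilises as soon as it belongs to the stock, since it can always be replaced. If the stock is chosen to be maximal in a suitable sense, only boundedly many sub-trees of the root remain alive. These fit into a fixed number of slots, and fossilisation resets a slot. Thus the top level of nesting is traded for resets.

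We obtain the following classification.

| Model | Previous bounds | This paper |
|---|---|---|
| $2$-NCS | $\mathbf F_\omega$-hard, in $\mathbf F_{\omega^\omega}$ [1, 3] | $\mathbf F_{\omega\cdot2}$-complete |
| $d$-NCS, $d\ge3$ | $\mathbf F_{\Omega_{d-1}}$-hard, in $\mathbf F_{\Omega_d}$ [1, 3] | $\mathbf F_{\Omega_{d-1}}$-complete |
| Conservative elementary object systems | $\mathbf F_{\omega\cdot2}$-hard, in $\mathbf F_{\omega^\omega}$ [4] | $\mathbf F_{\omega\cdot2}$-complete |

All three upper bounds come from a single theorem. It also covers NRCS that reset anywhere except at the root. Hence resets at the root alone account for the higher complexity of NRCS.

## 2 Related Work

Hague [8] proves that control state reachability for senescent ground tree rewrite systems is Ackermann-complete, by reductions to and from reset Petri nets. We take from this work the term *fossil*, and share with it the view of a tree as a collection of independent sub-trees, and the correspondence between fossils and resets. In that setting, senescence is a restriction on runs, needed for decidability. Here the runs are unrestricted, and fossilisation is a step in the proof.

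The closest upper bound is that of Lazić and Schmitz [10], who show that coverability for $\nu$-Petri nets is $\mathbf F_{\omega\cdot2}$-complete. They decompose the sets computed by the backward algorithm into ideals, and track the part of an ideal that may be repeated without bound. Our chain of stocks is the counterpart of this, and the two-level shape of our bound is theirs. Our argument does not use ideals, applies at every depth, and allows a step to merge, split and reset sub-trees. Both arguments descend from Rackoff's induction over the counters that are treated as unbounded [11].

Decker and Thoma [2] gave an $\mathbf F_{\Omega_{2d}}$ upper bound for $d$-NCS, which Balasubramanian and Schmidt [1] lowered to $\mathbf F_{\Omega_d}$. The latter authors also point out an apparent flaw in the hardness proof of [2]. For $d\ge3$ we therefore use the lower bound that follows from [1] and [3]. That lower bound is not a contribution of this paper.

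To measure bad sequences we use the method of residuals of Schmitz and Schnoebelen [15], which was extended to multisets by Rosa-Velardo [12] and to nested multisets in [1]. We need one parameter to be kept separate from the others, so we include a short proof of the version we use.

Di Cosmo, Mal and Prince [4] relate conservative elementary object systems to nets with data (see also their follow-up [5]). In [4] they conjecture that coverability is $\mathbf F_\alpha$-complete for some $\alpha$ strictly between $\omega\cdot2$ and $\omega^\omega$. Theorem 6.3 shows that this is not the case.

## 3 Preliminaries

### 3.1 Trees

Fix a finite set $Q$ of labels. All trees are finite, rooted, unordered and $Q$-labelled, and are taken up to isomorphism. A single node has height 0. We write $\mathcal T_h$ for the set of trees of height at most $h$, and $|T|$ for the number of nodes of $T$.

A *forest* is a finite multiset of trees, and $+$ is multiset union. We write $q(F)$ for the tree with root label $q$ whose immediate sub-trees form the forest $F$. We call the members of $F$ the *children* of $q(F)$. If $C=q(F)$ and $H$ is a forest, then $C+H$ denotes $q(F+H)$.

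The *embedding* order is defined recursively. We have $q(F)\le q'(F')$ when $q=q'$ and $F\le F'$. We have $F\le F'$ when some injection maps each member $x$ of $F$ to a member $x'$ of $F'$ with $x\le x'$. Equivalently, $T\le T'$ when $T$ is obtained from $T'$ by deleting proper sub-trees. Note that if $E\le C+H$, then $E=E_1+H_1$ for some $E_1\le C$ and $H_1\le H$.

We write ${\downarrow}x$ for the set of trees below $x$ and ${\uparrow}x$ for the set of trees above it. A sequence $x_1,x_2,\dots$ is *bad* if there are no $i<j$ with $x_i\le x_j$.

### 3.2 Ordinals and Complexity Classes

All ordinals are below $\varepsilon_0$. Let $\Omega_1=\omega$ and $\Omega_{h+1}=\omega^{\Omega_h}$. The natural sum $\oplus$ merges Cantor normal forms, and is strictly monotone in each argument. We will use that $\gamma<\omega^\gamma$, and that a finite natural sum of ordinals below $\omega^\gamma$ is below $\omega^\gamma$.

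The *norm* of an ordinal is the largest coefficient appearing anywhere in its Cantor normal form. That is, $\|0\|=0$ and, for $\beta_1>\dots>\beta_m$,
$$\|\omega^{\beta_1}c_1+\dots+\omega^{\beta_m}c_m\|=\max_i\max(c_i,\|\beta_i\|).$$

Let $g:\mathbb N\to\mathbb N$ be strictly increasing with $g(x)>x$. Its *Hardy functions* are given by $g^0(x)=x$, $g^{\alpha+1}(x)=g^\alpha(g(x))$ and $g^\lambda(x)=g^{\lambda(x)}(x)$. The fundamental sequences are $(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1)$ and $(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}$. The fast-growing complexity classes $\mathbf F_\alpha$ are those of Schmitz [14], and form a strict hierarchy. We need two standard results.

**Theorem 3.1 (Descending Sequences [13]).** *Let $x\ge\|\alpha\|$. If $\alpha>\rho_0>\dots>\rho_L$ and $\|\rho_j\|\le g^j(x)$ for all $j$, then $L<g^\alpha(x)$.*

**Theorem 3.2 (Membership in $\mathbf F_\alpha$ [14, Section 4]).** *Let $\alpha\ge\omega$, and let $g$, $p$ and $p'$ be primitive recursive, with $g$ as above. A problem that is decidable in nondeterministic time $p'(g^{\omega^\alpha}(p(m)))$ on inputs of size $m$ belongs to $\mathbf F_\alpha$.*

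### 3.3 Nested Counter Systems

We follow the presentation of [1].

**Definition 3.1 (Nested Reset Counter Systems).** A *$d$-NRCS* consists of a finite set $Q$ of labels and a finite set of rules of two kinds:

- *updates* $(p_0,\dots,p_i)\to(q_0,\dots,q_j)$, with $0\le i,j\le d$;
- *resets* $(p_0,\dots,p_i)\xrightarrow{p}(q_0,\dots,q_i)$, with $0\le i<d$.

A reset with $i=0$ is a *root reset*. A *$d$-NCS* is a $d$-NRCS with no resets.

A configuration is a tree in $\mathcal T_d$. A rule applies to a path $v_0,\dots,v_i$ that starts at the root and is labelled $p_0,\dots,p_i$. Its effect is as follows.

1. An update with $i\le j$ relabels the path by $q_0,\dots,q_i$, and attaches below $v_i$ a new path labelled $q_{i+1},\dots,q_j$.
2. An update with $j<i$ relabels $v_0,\dots,v_j$ by $q_0,\dots,q_j$, and deletes the sub-tree rooted at $v_{j+1}$.
3. A reset relabels the path by $q_0,\dots,q_i$, and deletes every immediate sub-tree of $v_i$ whose root is labelled $p$.

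**Definition 3.2 (Coverability Problem).** Given a system and configurations $C$ and $Z$, decide whether $C$ *covers* $Z$, that is, whether there is a run from $C$ to some $C'\ge Z$.

**Theorem 3.3 (Known Bounds).** *For fixed $d\ge1$, coverability for $d$-NRCS is $\mathbf F_{\Omega_d}$-complete [1], and reduces to coverability for $(d+1)$-NCS [3].*

## 4 Independent Tree Systems

Our upper bound depends on only three properties of the step relation. We isolate them here.

### 4.1 Model Definition

**Definition 4.1 (Independent Tree Systems).** An *independent tree system* of depth $d$ with parameter $n$ is a relation $\to$ on $\mathcal T_d$, over a set of $n$ labels, that satisfies the following conditions.

- *Monotonicity.* If $C\to C'$ and $C\le E$, then $E\to E'$ for some $E'\ge C'$.
- *Small causes.* If $C\to C'$ and $E'\le C'$, then there is $E\le C$ with $|E|\le|E'|+n$ such that $E\to E''$ for some $E''\ge E'$.
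- *Independence.* If $C\to C'$, then $C+H\to C'+H$ for every forest $H$ over $\mathcal T_{d-1}$.

The first two conditions are the usual requirements of the backward coverability algorithm. The third says that a step can leave additional children of the root untouched.

### 4.2 Example

Consider a 2-NCS with the rules
$$(q,\mathit{live})\to(q,\mathit{live},t),\qquad (q,\mathit{live},t)\to(q,\mathit{live}),$$
$$(q,\mathit{live})\to(q',\mathit{fossil}),\qquad (q')\to(q,\mathit{live}).$$
Starting from $q(\mathit{live})$, the number of leaves below the live child behaves as a counter. The first two rules increment and decrement it. The last two reset it, by fossilising the child and growing a new one. The root acquires arbitrarily many children, but only one of them matters at a time.

Here the fossils are marked by a label. In a general system they are not, and the task of Section 6 is to find them.

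By contrast, the root reset $(q)\xrightarrow{a}(q)$ violates independence. It takes the tree $q$ to itself, but does not take $q(a)$ to itself.

## 5 Modelling Power

We show that independent tree systems include nested counter systems and conservative object systems. We also prove the lower bound at depth 2.

### 5.1 Nested Counter Systems

**Lemma 5.1 (NCS are Independent).** *A $d$-NRCS with $n\ge d+1$ labels and no root resets is an independent tree system of depth $d$ with parameter $n$.*

*Proof.* Let $C\to C'$ by a rule applied to the path $\pi$.

For monotonicity, an embedding of $C$ into $E$ maps $\pi$ to a path with the same labels. Apply the rule there. Embeddings preserve labels and parents, so the image of a node of $C$ is deleted only if the node itself is. Hence $C'$ embeds into the result.

For small causes, fix an embedding of $E'$ into $C'$. Let $E$ be the part of $C$ that consists of $\pi$ and of those nodes in the image of $E'$ that were already present in $C$. This set of nodes is closed under taking parents, and has at most $|E'|+d+1$ members. Applying the rule to $\pi$ in $E$ gives a tree that contains the whole image of $E'$.

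For independence, a rule other than a root reset affects only the root label and at most one child, which it creates, changes or deletes. ∎

### 5.2 ν-Petri Nets

A configuration of a *$\nu$-Petri net* with places $P$ is a finite multiset of vectors in $\mathbb N^P$, one for each name. A transition consists of pairs of vectors $(u_1,v_1),\dots,(u_m,v_m)$ and vectors $w_1,\dots,w_l$. It selects $m$ distinct members $z_1,\dots,z_m$ of the configuration with $z_i\ge u_i$. It then replaces each $z_i$ by $z_i-u_i+v_i$, and adds $w_1,\dots,w_l$. Coverability, with respect to multiset embedding, is $\mathbf F_{\omega\cdot2}$-complete [10].

**Theorem 5.1 (ν-Petri Nets to 2-NCS).** *Coverability for 2-NCS is $\mathbf F_{\omega\cdot2}$-hard.*

*Proof.* Encode a configuration as a tree with root label $\mathit{idle}$. For each vector $z$ it has a child labelled $\mathit{name}$, with $z(p)$ leaves labelled $p$ for every $p\in P$. This encoding preserves and reflects the order.

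Each transition is simulated by a fixed sequence of rules. The root label, written $\cdot$ below, acts as a program counter. It leaves $\mathit{idle}$ with the first rule, passes through labels private to the transition, and returns to $\mathit{idle}$ with the last rule. The sequence is as follows.

1. Apply $(\cdot,\mathit{name})\to(\cdot,x_i)$ for each $i\le m$, and $(\cdot)\to(\cdot,y_i)$ for each $i\le l$.
2. For all $i$ and $p$, apply $(\cdot,x_i,p)\to(\cdot,x_i)$ exactly $u_i(p)$ times.
3. For all $i$ and $p$, apply $(\cdot,x_i)\to(\cdot,x_i,p)$ exactly $v_i(p)$ times, and $(\cdot,y_i)\to(\cdot,y_i,p)$ exactly $w_i(p)$ times.
4. Relabel each $x_i$ and each $y_i$ by $\mathit{name}$.

After step 1, each of the labels $x_i$ and $y_i$ is carried by exactly one child, and these children are distinct. Thus the runs between consecutive visits to $\mathit{idle}$ correspond exactly to the steps of the net. Since the encoded target has root label $\mathit{idle}$, coverability is preserved in both directions. ∎

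### 5.3 Conservative Elementary Object Systems

We recall the model as it is presented in [4]. An *elementary object system* has a Petri net, called the system net, each of whose places has a *type*. A type is itself a Petri net. A *nested token* is a place of the system net together with a marking of its type, and a configuration is a finite multiset of nested tokens.

An *event* consists of a transition $\tau$ of the system net and, for each type $N$, a multiset of transitions of $N$. Let $\mathit{pre}_N$ and $\mathit{post}_N$ be the total input and output of this multiset. The event replaces a multiset $\lambda$ of nested tokens on exactly the input places of $\tau$ by a multiset $\mu$ on exactly its output places, with multiplicities. Writing $\lambda_N$ for the sum of the markings of type $N$ in $\lambda$, and similarly for $\mu$, it requires
$$\lambda_N\ge\mathit{pre}_N\quad\text{and}\quad\mu_N=\lambda_N-\mathit{pre}_N+\mathit{post}_N\qquad\text{for all }N.$$

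The system is *conservative* if each type among the input places of a transition also occurs among its output places. Coverability is with respect to adding nested tokens and enlarging their markings. It is $\mathbf F_{\omega\cdot2}$-hard for conservative systems [4].

Choose $n$ to be at least the number of places of each net, and at least the total number of nested and inner tokens consumed and produced by any event. By adding isolated places, assume that every net has the places $1,\dots,n$. We can then read any tree in $\mathcal T_2$ over these labels as a configuration. The children are the nested tokens, and the nodes at depth 2 are the tokens of their markings. The root label is never changed.

**Lemma 5.2 (Object Systems are Independent).** *A conservative elementary object system is an independent tree system of depth 2 with parameter $n$.*

*Proof.* Independence is immediate. For monotonicity, suppose that the consumed nested tokens have larger markings. The surplus of each type can be given to a produced nested token of that type, and one exists by conservativity.

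For small causes, let $q(\lambda+F)\to q(\mu+F)$, and let $E'=q(\mu'+F')$ with $\mu'\le\mu$ and $F'\le F$. Delete inner tokens from $\lambda$ to obtain $\lambda'$ with $\lambda'_N=\min(\lambda_N,\mathit{pre}_N+\mu'_N)$ for each $N$, where the minimum is taken componentwise. Then $\lambda'_N\ge\mathit{pre}_N$, and
$$\lambda'_N-\mathit{pre}_N+\mathit{post}_N=\min(\mu_N,\ \mathit{post}_N+\mu'_N).$$
This vector lies between $\mu'_N$ and $\mu_N$. So we can delete inner tokens from $\mu$ to obtain some $\mu''\ge\mu'$ with exactly these sums. Hence $E=q(\lambda'+F')$ has a step to $q(\mu''+F')\ge E'$, and $|E|\le|E'|+n$. ∎

## 6 Coverability Analysis

Let
$$\alpha_2=\omega\cdot2\qquad\text{and}\qquad\alpha_d=\Omega_{d-1}\quad\text{for }d\ge3.$$
Our main technical result is the following bound, which does not depend on the initial configuration. Its proof occupies Sections 6.1 to 6.6.

**Theorem 6.1 (Length of Covering Runs).** *For each $d\ge2$ there are elementary functions $e$ and $g$ with the following property. Take an independent tree system of depth $d$ with parameter $n$, and a target $Z$ with $|Z|\le n$. Every configuration that covers $Z$ does so in fewer than $g^{\omega^{\alpha_d}}(e(n))$ steps.*

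The classification follows from it.

**Theorem 6.2 (Complexity of Nested Counter Systems).** *Coverability for $d$-NCS is $\mathbf F_{\omega\cdot2}$-complete when $d=2$, and $\mathbf F_{\Omega_{d-1}}$-complete for each fixed $d\ge3$. The same holds for $d$-NRCS without root resets.*

*Proof.* Hardness is Theorem 5.1 when $d=2$, and Theorem 3.3 when $d\ge3$. For membership, add unused labels until there are $n\ge\max(d+1,|Z|)$ of them. By Lemma 5.1 and Theorem 6.1, it is enough to guess and check a run of length less than $g^{\omega^{\alpha_d}}(e(n))$. Each step adds at most $d$ nodes, so this takes time polynomial in the bound and the input. Theorem 3.2 now applies. ∎

**Theorem 6.3 (Complexity of Object Systems).** *Coverability for conservative elementary object systems is $\mathbf F_{\omega\cdot2}$-complete.*

*Proof.* Hardness is from [4]. Membership follows as above from Lemma 5.2. The parameter $n$ can be chosen at most exponential in the input, and each step adds at most $n$ nodes. ∎

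For the rest of the section, fix $d\ge2$, a system and a target $Z$ as in Theorem 6.1. Let $X=\mathcal T_{d-1}$ be the set of possible children of the root. For $k\in\mathbb N$ define
$$s_k=n(k+1),\qquad X_k=\{x\in X : |x|\le s_k\},\qquad K_k=s_k\cdot|X_k|.$$
Here $|X_k|$ is the cardinality of the finite set $X_k$. It is at most $s_k(4n)^{s_k}$.

### 6.1 Stocks

Let $\mathrm{dist}(C)\in\mathbb N\cup\{\infty\}$ be the least length of a run from $C$ to a configuration above $Z$. By monotonicity, $C\le E$ implies $\mathrm{dist}(E)\le\mathrm{dist}(C)$.

**Definition 6.1 (Stocks).** A *stock* is a downward closed set $S\subseteq X$. The *distance with stock $S$* is
$$\mathrm{dist}_S(C)=\min\{\mathrm{dist}(C+H) : H\text{ is a forest over }S\}.$$
A child of $C$ is a *fossil* if it belongs to $S$, and is *live* otherwise.

Note that $\mathrm{dist}_\emptyset=\mathrm{dist}$, and that $\mathrm{dist}_S(C)$ can only decrease when $C$ or $S$ grows.

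**Lemma 6.1 (Distances with a Stock).** *Let $S$ be a stock and $C$ a configuration.*

1. *If $x\in S$, then $\mathrm{dist}_S(C+x)=\mathrm{dist}_S(C)$.*
2. *If $\mathrm{dist}_S(C)\le k$, then there are $E\le C$ and a forest $H$ over $S$ with $|E+H|\le s_k$ and $\mathrm{dist}(E+H)\le k$.*
3. *If $\mathrm{dist}_S(C)=k+1$, then $\mathrm{dist}_S(C')=k$ for some $C'$.*

*Proof.* (1) The inequality $\le$ holds because $C\le C+x$. The inequality $\ge$ holds because $x+H$ is a forest over $S$ whenever $H$ is.

(2) We first show, by induction on $k$, that if $\mathrm{dist}(D)\le k$, then some $D_0\le D$ has $|D_0|\le s_k$ and $\mathrm{dist}(D_0)\le k$. If $\mathrm{dist}(D)=0$, take $D_0=Z$. Otherwise $D\to D'$ with $\mathrm{dist}(D')\le k-1$, and the induction hypothesis gives $D'_0\le D'$. By small causes, some $D_0\le D$ of size at most $s_{k-1}+n=s_k$ has a step to a configuration above $D'_0$. Hence $\mathrm{dist}(D_0)\le k$.

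Now apply this to $D=C+H_0$, where $H_0$ is a forest over $S$ with $\mathrm{dist}(C+H_0)\le k$. Write $D_0=E+H$ with $E\le C$ and $H\le H_0$. Since $S$ is downward closed, $H$ is a forest over $S$.

(3) Take $H$ over $S$ with $\mathrm{dist}(C+H)=k+1$, and a step $C+H\to C'$ with $\mathrm{dist}(C')=k$. Then $\mathrm{dist}_S(C')\le k$. Suppose that $\mathrm{dist}(C'+H')<k$ for some $H'$ over $S$. By independence, $C+H+H'\to C'+H'$. This gives $\mathrm{dist}_S(C)\le k$, a contradiction. ∎

The first item says that fossils may be forgotten. The third is the only place where independence is used.

**Definition 6.2 (Deep Stocks).** A stock $S$ is *$k$-deep* if $\mathrm{dist}_S(C)=k$ for some $C$. It is *maximal $k$-deep* if, moreover, no stock strictly containing it is $k$-deep.

Every stock is 0-deep, as witnessed by $Z$. By Lemma 6.1(3), a $k$-deep stock is $j$-deep for all $j\le k$.

### 6.2 Examples of Stocks

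Take the 2-NCS with the single rule $(q,a)\to(q,a,t)$, and let $Z=q(a(t,t))$.

With the full stock $X$, each configuration has distance 0 or $\infty$. With the stock $X\setminus{\uparrow}a(t,t)$, the single node $q$ has distance 1: we take $a(t)$ from the stock and add a leaf. Any larger stock contains $a(t,t)$, so this stock is maximal 1-deep. Similarly, $X\setminus{\uparrow}a(t)$ is maximal 2-deep. We obtain a chain
$$X\ \supsetneq\ X\setminus{\uparrow}a(t,t)\ \supsetneq\ X\setminus{\uparrow}a(t).$$
Each of these stocks is infinite, but is described by a small tree that it lacks. The missing trees $a(t,t),\ a(t)$ form a bad sequence. We now show that this pattern is general.

### 6.3 Bounding the Live Sub-Trees

**Lemma 6.2 (Maximal Stocks).** *Every $k$-deep stock is contained in a maximal $k$-deep stock. If $S$ is maximal $k$-deep, then every $x\in X\setminus S$ is above some $b\in X_k\setminus S$.*

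*Proof.* By Lemma 6.1(2), for each $j\le k$, whether $\mathrm{dist}_S(C)\le j$ depends only on $C$ and $S\cap X_k$. Hence, whether $S$ is $k$-deep depends only on $S\cap X_k$. Define
$$\widehat S=\{x\in X : {\downarrow}x\cap X_k\subseteq S\}.$$
This is a stock that contains $S$ and agrees with $S$ on $X_k$. It too depends only on $S\cap X_k$.

Among the $k$-deep stocks containing a given one, choose $S$ so that the finite set $S\cap X_k$ is maximal. Then $\widehat S$ is $k$-deep. Any $k$-deep stock $S'\supseteq\widehat S$ agrees with $S$ on $X_k$, and so $S'\subseteq\widehat{S'}=\widehat S$. Thus $\widehat S$ is maximal $k$-deep.

Finally, every maximal $k$-deep stock $S$ satisfies $S=\widehat S$, which is the second claim. ∎

The next lemma is the heart of the proof. Its bound depends on $k$ but not on the distance of $C$, which may be vastly larger.

**Lemma 6.3 (Few Live Sub-Trees).** *Let $S$ be maximal $k$-deep. If $k\le\mathrm{dist}_S(C)<\infty$, then $C$ has fewer than $K_k$ live children.*

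*Proof.* Suppose that $C$ has at least $K_k=s_k\cdot|X_k|$ live children. By Lemma 6.2, each is above a member of $X_k\setminus S$. So there is some $b\in X_k\setminus S$ such that at least $s_k$ children of $C$ are above $b$.

Let $S'=S\cup{\downarrow}b$. By maximality, $S'$ is not $k$-deep. The distance $j=\mathrm{dist}_{S'}(C)$ is finite, since it is at most $\mathrm{dist}_S(C)$. As $S'$ is $j$-deep but not $k$-deep, we have $j<k$.

Lemma 6.1(2) gives $E\le C$ and a forest $H$ over $S'$ with $|E+H|\le s_j$ and $\mathrm{dist}(E+H)\le j$. Write $H=H_1+H_2$, with $H_1$ over $S$ and $H_2$ over ${\downarrow}b$.

The tree $E+H_2$ has fewer than $s_k$ children. Thus, after embedding $E$ into $C$, enough children above $b$ remain unused to give one to each member of $H_2$. That is, $E+H_2\le C$. It follows that
$$\mathrm{dist}_S(C)\le\mathrm{dist}(C+H_1)\le\mathrm{dist}(E+H_2+H_1)\le j<k,$$
which is a contradiction. ∎

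### 6.4 Decomposition into Phases

We now split the distances $0,\dots,L$ into *phases*, in each of which the stock is constant.

**Lemma 6.4 (Phases).** *Suppose that some configuration has distance $L<\infty$. Then there are numbers $0=k_0<k_1<\dots<k_{R+1}=L+1$, trees $b_1,\dots,b_R\in X$ and configurations $C_0,\dots,C_L$ such that the following hold.*

1. *The sequence $b_1,\dots,b_R$ is bad, and $|b_r|\le s_{k_r}$ for each $r$.*
2. *For each $0\le r\le R$, the sequence of the $C_j$ with $k_r\le j<k_{r+1}$ is bad. Each of these $C_j$ has size at most $s_j$ and has fewer than $K_{k_r}$ children.*

*Proof.* The empty stock is $L$-deep. By Lemma 6.2, there is a maximal $L$-deep stock $S_L$. Given $S_{j+1}$, which is $(j+1)$-deep and hence $j$-deep, extend it to a maximal $j$-deep stock $S_j$. We obtain
$$X=S_0\supseteq S_1\supseteq\dots\supseteq S_L.$$
Let $k_1<\dots<k_R$ be the indices $k\ge1$ with $S_k\ne S_{k-1}$.

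For (1), take some $x\in S_{k_r-1}\setminus S_{k_r}$. Lemma 6.2 gives $b_r\le x$ with $b_r\notin S_{k_r}$ and $|b_r|\le s_{k_r}$. By downward closure, $b_r\in S_{k_r-1}$. If $r<r'$, then $b_{r'}\in S_{k_{r'}-1}\subseteq S_{k_r}$, whereas $b_r\notin S_{k_r}$. Hence $b_r\not\le b_{r'}$.

For (2), fix $r$ and let $S=S_{k_r}$. Let $k_r\le j<k_{r+1}$. Since $S=S_j$, there is some $C$ with $\mathrm{dist}_S(C)=j$. Lemma 6.1(2) gives $E\le C$ with $|E|\le s_j$ and $\mathrm{dist}_S(E)\le j$. As $E\le C$, in fact $\mathrm{dist}_S(E)=j$.

Let $C_j$ be $E$ with all its fossils removed. By Lemma 6.1(1), $\mathrm{dist}_S(C_j)=j$. All children of $C_j$ are live, and $S$ is maximal $k_r$-deep, so there are fewer than $K_{k_r}$ of them by Lemma 6.3. Finally, if $i<j$ lie in the same phase, then $C_i\le C_j$ would imply $j=\mathrm{dist}_S(C_j)\le\mathrm{dist}_S(C_i)=i$. ∎

Within a phase, the children fit into a fixed number of slots. By merging their roots, and remembering the slot of each grandchild, we obtain a tree of height $d-1$. In this tree, fossilising a child amounts to resetting a slot.

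However, the number of slots is enormous and grows from one phase to the next. Treating it as a number of labels in a $(d-1)$-NRCS would give too weak a bound. We must use the fact that slots are recorded only directly below the root.

### 6.5 Ranking Bad Sequences

To keep track of this, we let each level of a tree have its own set of labels.

**Definition 6.3 (Schemas).** A *schema* $\Sigma$ is a finite, possibly empty, list of schemas $(\Sigma_1,\dots,\Sigma_m)$, called its *entries*. Its size and its ordinal are
$$|\Sigma|=1+\sum_i|\Sigma_i|\qquad\text{and}\qquad o(\Sigma)=\omega^{o(\Sigma_1)\oplus\dots\oplus o(\Sigma_m)}.$$
An *instance* of $\Sigma$ is a tuple $(F_1,\dots,F_m)$, where $F_i$ is a finite multiset of instances of $\Sigma_i$. Its size is one plus the total size of the members of all the $F_i$. Instances are ordered by multiset embedding in each component.

For a finite family $\Phi$ of schemas, $I(\Phi)$ is the disjoint union of their sets of instances, in which instances of different members are incomparable. We let $|\Phi|$ be the sum of the sizes of the members, and $o(\Phi)$ the natural sum of their ordinals.

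Each coefficient in $o(\Phi)$ counts members of $\Phi$ or entries of one list, so $\|o(\Phi)\|\le|\Phi|$.

A *reflection* is a map $f$ such that $|f(y)|\le|y|$, and $f(y)\le f(y')$ implies $y\le y'$. Reflections take bad sequences to bad sequences.

**Lemma 6.5 (Residuals).** *Let $x$ be an instance of $\Sigma$. There is a family $\Phi$ with $o(\Phi)<o(\Sigma)$ and $|\Phi|\le(|x|-1)\,|x|\,|\Sigma|$, and a reflection into $I(\Phi)$ from the set of instances $y$ of $\Sigma$ with $x\not\le y$.*

*Proof.* We use induction on $|x|$. Let $\Sigma=(\Sigma_1,\dots,\Sigma_m)$ and $x=(F_1,\dots,F_m)$, and list the members of $F_i$ as $x_{i1},x_{i2},\dots$. For each $x_{ij}$, the induction hypothesis gives a family $\Phi_{ij}$ and a reflection $f_{ij}$. Let $\Sigma_{ij}$ be obtained from $\Sigma$ by replacing the entry $\Sigma_i$ with

- $j-1$ copies of the list of entries of $\Sigma_i$, followed by
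- the members of $\Phi_{ij}$.

Let $\Phi$ be the family of all the $\Sigma_{ij}$.

*The reflection.* Let $y=(G_1,\dots,G_m)$ with $x\not\le y$. Choose $i$ such that $F_i$ does not embed into $G_i$. Match $x_{i1},x_{i2},\dots$ in turn with distinct members of $G_i$ above them, for as long as possible. This must fail at some $j$. Then $G_i=y_1+\dots+y_{j-1}+G$, where no member of $G$ is above $x_{ij}$.

Map $y$ to the instance of $\Sigma_{ij}$ that consists of the $G_l$ for $l\ne i$, the components of $y_1,\dots,y_{j-1}$, and the images under $f_{ij}$ of the members of $G$. This does not increase the size. If the image of $y$ is below that of $y'$, then both use the same $i$ and $j$, and each of the three parts of $y$ embeds into the corresponding part of $y'$. Hence $y\le y'$.

*The ordinal.* Let $o(\Sigma_i)=\omega^\gamma$. In passing from $\Sigma$ to $\Sigma_{ij}$, the summand $\omega^\gamma$ in the exponent is replaced by the natural sum of $j-1$ copies of $\gamma$ and of $o(\Phi_{ij})$. All of these are below $\omega^\gamma$, and hence so is their natural sum. Thus $o(\Sigma_{ij})<o(\Sigma)$. As $o(\Sigma)$ is a power of $\omega$, we get $o(\Phi)<o(\Sigma)$.

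*The size.* We have
$$|\Sigma_{ij}|\le j\,|\Sigma|+|\Phi_{ij}|\le|x|\,|\Sigma|+(|x_{ij}|-1)\,|x|\,|\Sigma|=|x_{ij}|\,|x|\,|\Sigma|.$$
The sizes $|x_{ij}|$ sum to $|x|-1$, which gives the bound. ∎

**Lemma 6.6 (Ranks).** *If $x_1,\dots,x_t$ is a bad sequence in $I(\Phi)$, then there are ordinals $o(\Phi)=\delta_0>\delta_1>\dots>\delta_t$ with $\|\delta_i\|\le|\Phi|\cdot|x_1|^2\cdots|x_i|^2$.*

*Proof.* We use induction on $t$. Let $x_1$ be an instance of the member $\Sigma$ of $\Phi$. Replace $\Sigma$ by the family given by Lemma 6.5, obtaining $\Phi'$. Then $o(\Phi')<o(\Phi)$ and $|\Phi'|\le|x_1|^2\,|\Phi|$. Extend the reflection of that lemma by the identity on instances of the other members. It maps $x_2,\dots,x_t$ to a bad sequence in $I(\Phi')$ without increasing sizes, and the induction hypothesis applies. ∎

### 6.6 Proof of the Bound

Let $\Theta_0$ be the empty list, and let $\Theta_{h+1}$ be the list of $n$ copies of $\Theta_h$, one for each label. By grouping children according to their root labels, we identify a tree in $\mathcal T_h$ with its root label together with an instance of $\Theta_h$. This preserves both size and order.

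We have $o(\Theta_0)=1$ and $o(\Theta_{h+1})=\omega^{o(\Theta_h)\cdot n}$. By induction, $o(\Theta_h)<\Omega_{h+1}$. Put
$$\theta=o(\Theta_{d-2})\qquad\text{and}\qquad\Lambda=\omega^{\theta\cdot\omega}.$$

We use two kinds of family.

- *Children.* We have $X=I(\Phi_X)$, where $\Phi_X$ consists of $n$ copies of $\Theta_{d-1}$. Thus $o(\Phi_X)=\omega^{\theta\cdot n}\cdot n$.
- *Configurations with fewer than $K$ children.* For each $m<K$ and each tuple of labels $(q,q_1,\dots,q_m)$, let $\Psi_K$ have one member, namely the list of $mn$ copies of $\Theta_{d-2}$. Given a configuration with $m$ children, put them in an arbitrary order. Its root label and theirs select a member of $\Psi_K$. The $n$ components of each of the $m$ children together form an instance of this member. This map is a reflection into $I(\Psi_K)$.

The members of $\Psi_K$ have ordinals $\omega^{\theta\cdot mn}<\Lambda$. Hence $o(\Psi_K)<\Lambda$, *however large $K$ is*. Moreover, $|\Psi_K|$ is bounded by an elementary function of $n$ and $K$.

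*Proof of Theorem 6.1.* Suppose that $\mathrm{dist}(C)=L<\infty$, and take the decomposition of Lemma 6.4.

Applying Lemma 6.6 to $b_1,\dots,b_R$ gives ordinals $o(\Phi_X)=\beta_0>\beta_1>\dots>\beta_R$. For each phase $r$, apply the same lemma to the image in $I(\Psi_{K_{k_r}})$ of its sequence of configurations. This assigns to each $j$ with $k_r\le j<k_{r+1}$ an ordinal $\gamma_j<\Lambda$, and these ordinals strictly decrease within the phase. For such $j$, define
$$\rho_j=\Lambda\cdot\beta_r+\gamma_j.$$
Since each $\gamma_j$ is below $\Lambda$, we have $\rho_0>\rho_1>\dots>\rho_L$.

*The ordinals are below $\omega^{\alpha_d}$.* We have
$$\rho_0<\Lambda\cdot(\beta_0+1)\le\omega^{\theta\cdot\omega+\theta\cdot n+1}<\omega^{\theta\cdot\omega\cdot2}.$$
If $d=2$, then $\theta=1$, and the last exponent is $\omega\cdot2=\alpha_2$. If $d\ge3$, then $\theta=\omega^\eta$ for some $\eta<\Omega_{d-2}$. As $\Omega_{d-2}$ is a limit ordinal,
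$$\theta\cdot\omega\cdot2=\omega^{\eta+1}\cdot2<\omega^{\Omega_{d-2}}=\alpha_d.$$

*The norms are controlled.* Let $j$ be in phase $r$, so that $r\le k_r\le j$. All of $b_1,\dots,b_r$ and $C_{k_r},\dots,C_j$ have size at most $s_j$. Lemma 6.6 therefore gives
$$\|\beta_r\|\le|\Phi_X|\cdot s_j^{2j}\qquad\text{and}\qquad\|\gamma_j\|\le|\Psi_{K_j}|\cdot s_j^{2(j+1)}.$$
The Cantor normal form of $\rho_j$ is obtained from that of $\beta_r$ by adding $\theta\cdot\omega$ on the left of each exponent, and then appending that of $\gamma_j$. Since $\|\theta\cdot\omega\|\le n+1$, we get
$$\|\rho_j\|\le n+1+\|\beta_r\|+\|\gamma_j\|.$$
Thus $\|\rho_j\|\le e(n+j)$ for an elementary function $e$ that depends only on $d$. We may assume that $e$ is strictly increasing and that $e(x)\ge x+2$.

Let $g(x)=e(x+1)$. By induction on $j$, we have $e(n+j)\le g^j(e(n))$. Also $e(n)\ge2\ge\|\omega^{\alpha_d}\|$. Theorem 3.1 now yields $L<g^{\omega^{\alpha_d}}(e(n))$. ∎

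## 7 Conclusion

We have determined the complexity of coverability for nested counter systems at every fixed depth. It is $\mathbf F_{\omega\cdot2}$-complete at depth 2 and $\mathbf F_{\Omega_{d-1}}$-complete at each depth $d\ge3$. Hence, from depth 3 onwards, the outermost level of nesting is worth exactly as much as resets: $d$-NCS and $(d-1)$-NRCS are complete for the same class.

The proof lets a sub-tree fossilise when it can be replaced from a stock. This bounds the number of live sub-trees in each phase, but leaves the cost of passing from one phase to the next. At depth 2 that cost raises $\omega$ to $\omega\cdot2$. At greater depths it is absorbed by the tower of exponentials.

The argument needs little more than the independence of the sub-trees of the root, and so it also settles the complexity of conservative elementary object systems. In future work it would be interesting to apply it to the bounded-depth fragments of the $\pi$-calculus and of graph transformation considered in [1], where connected components could play the role of sub-trees.
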